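\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[margin=2.8cm, a4paper]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\jb}[1]{\langle#1\rangle}
\newcommand{\FL}{{\mathcal F L^1}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\hi}{{\mathrm{hi}}}
\newcommand{\lo}{{\mathrm{lo}}}
\newcommand{\Id}{{\mathrm{Id}}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Comparison with the free flow for NLS]{Pointwise-in-time comparison of the energy critical nonlinear Schr\"odinger flow with the free flow}
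\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a scattering solution of the 3D energy-critical nonlinear Schr\"odinger equation has, at every time and for every $1\le p\le\infty$, the same $L^p$ norm as the free solution with the same data, up to a constant. Only $\dot H^1$ regularity is needed. Consequently scattering in $L^1$, known for data in $L^1\cap H^3$, holds for data in $L^1\cap \dot H^1$, and the solution approaches its free asymptote in $L^\infty$ at the exact rate $|t|^{-13/2}$. We also prove the $L^1\to L^\infty$ decay estimate for $\dot H^1$ data in 4D. The main tools are the cancellation lemma of Journ\'e, Soffer and Sogge, bilinear Strichartz estimates and Young integration.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the quintic Schr\"odinger equation
\begin{equation}\label{eq:NLS}
\begin{cases}
i\partial_t u+\Delta u=\mu|u|^4u,\quad (t,x)\in\R\times\R^3,\\
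u(0,x)=u_0(x),
\end{cases}
\end{equation}
where $\mu=\pm1$. On $\R^d$ the free flow obeys the dispersive estimate
\begin{equation}\label{eq:disp}
\norm{e^{it\Delta}u_0}_{L^\infty}\le (4\pi|t|)^{-d/2}\norm{u_0}_{L^1}.
\end{equation}
We ask which fixed-time estimates of this kind pass to solutions of \eqref{eq:NLS}, and how much regularity this requires.

The symmetry $u\mapsto\lambda^{1/2}u(\lambda^2t,\lambda x)$ of \eqref{eq:NLS} preserves the $\dot H^1$ norm, so $\dot H^1$ is the natural space for the question. We work with solutions $u\in C(I;\dot H^1)$ on a closed, possibly unbounded, interval $I$ such that
\begin{equation}\label{eq:KE}
\norm{u}_{L^{10}_{t,x}(I\times\R^3)}\le K,\qquad \norm{u(t_0)}_{\dot H^1}\le E\quad\text{for some }t_0\in I.
\end{equation}
The \emph{profile}
\[
f(t)=e^{-it\Delta}u(t)
\]
then extends continuously in $\dot H^1$ to the closure $\bar I$ of $I$ in $[-\infty,\infty]$. Its values $\phi_\pm=f(\pm\infty)$ are the scattering states.

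Fan and Zhao \cite{FZ} obtained the decay $\norm{u(t)}_{L^\infty}\les|t|^{-3/2}$ for sufficiently smooth data in $L^1$. Guo, Huang and Song \cite{GHS} proved more for data in $L^1\cap H^3$: the profile stays in $L^1$, it converges in $L^1$ to $\phi_\pm$, and $\norm{u(t)-e^{it\Delta}\phi_\pm}_{L^\infty}\les|t|^{-5}$. They also treated final data. Later Kowalski \cite{Kow}, following the mass-critical work of Fan, Killip, Visan and Zhao \cite{FKVZ}, proved the $L^{p'}\to L^p$ decay estimates, $2<p\le\infty$, for initial or final data in $L^{p'}\cap\dot H^1$. These estimates do not control the profile in $L^1$, and to our knowledge scattering in $L^1$ has been known only under the hypotheses of \cite{GHS}.

We prove that at each time the nonlinear and the free solution have comparable norms in every $L^p$, with no assumption beyond \eqref{eq:KE}. This brings the theorem of \cite{GHS} down to the critical regularity and leads to the exact rate of convergence. Write $\tilde g(x)=\overline{g(-x)}$ and $\cN(g)=g*g*g*\tilde g*\tilde g$, so that $\widehat{\cN(g)}=|\hat g|^4\hat g$, where $\hat g(\xi)=\int e^{-ix\cdot\xi}g(x)\,dx$.

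\begin{thm}\label{Th1}
Let $u$ be a solution of \eqref{eq:NLS} on $I$ satisfying \eqref{eq:KE}. The following holds with constants $C$ depending only on $K$ and $E$.

(1) There is a function $w\ge0$ with $\int_Iw\le C$ such that for all $1\le p\le\infty$, $t\in\R$ and $a,b\in\bar I$,
\begin{equation}\label{eq:main}
\norm{e^{it\Delta}(f(b)-f(a))}_{L^p}\le\Big|\int_a^bw(s)\,ds\Big|^{2/3}\norm{e^{it\Delta}f(a)}_{L^p}
\end{equation}
whenever the last norm is finite. In particular, if $I=\R$ and $\phi$ is any one of $u_0,\phi_+,\phi_-$, then
\begin{equation}\label{eq:comp}
C^{-1}\norm{e^{it\Delta}\phi}_{L^p}\le\norm{u(t)}_{L^p}\le C\norm{e^{it\Delta}\phi}_{L^p},\qquad t\in\R,\quad 1\le p\le\infty.
\end{equation}

(2) Suppose that $+\infty\in\bar I$ and that $m=\norm{f(a)}_{L^1}$ is finite for one $a\in\bar I$; for instance, $u_0\in L^1$ or $\phi_+\in L^1$. Then $f\in C(\bar I;L^1\cap H^1)$ and
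\begin{equation}\label{eq:L1}
\norm{f(t)}_{L^1}+|t|^{3/2}\norm{u(t)}_{L^\infty}\le Cm,\qquad t\in I\setminus\{0\}.
\end{equation}
For $t\in I$ with $t>0$,
\begin{equation}\label{eq:rate}
\norm{f(t)-\phi_+}_{L^1}\le Cm^5t^{-5},\qquad \norm{u(t)-e^{it\Delta}\phi_+}_{L^\infty}\le Cm^5t^{-13/2}.
\end{equation}
Both rates are exact for every such $u\not\equiv0$: as $t\to+\infty$,
\begin{equation}\label{eq:exact}
t^5(f(t)-\phi_+)\to\frac{i\mu\,\cN(\phi_+)}{5(4\pi)^6}\ \text{ in }L^1,\qquad
t^{13/2}\norm{u(t)-e^{it\Delta}\phi_+}_{L^\infty}\to\frac{\norm{\hat\phi_+}_{L^\infty}^5}{5(4\pi)^{15/2}}.
\end{equation}
The corresponding statements at $-\infty$ follow by time reversal.
\end{thm}

The hypothesis \eqref{eq:KE} is available in the following situations.
\begin{itemize}
\item If $\mu=1$, it holds with $I=\R$ and $K=K(E)$ for all initial or final data in $\dot H^1$ \cite{CKSTT}.
\item If $\mu=-1$, it holds with $I=\R$ for radial data whose energy and $\dot H^1$ norm are less than those of the ground state \cite{KM}. The recent preprint \cite{SZ} removes the radial assumption.
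\item For either sign, each $\phi_+\in\dot H^1$ is the scattering state of a unique solution satisfying \eqref{eq:KE} on some half-line $[T,\infty)$, by the local theory.
\end{itemize}
Thus part (2) covers both the initial and the final value problem of \cite{GHS}. By \eqref{eq:comp}, every upper or lower bound for $\norm{e^{it\Delta}u_0}_{L^p}$ holds for $\norm{u(t)}_{L^p}$ as well; the three-dimensional estimates of \cite{Kow} are a special case. Taking $t=0$ in \eqref{eq:main} gives scattering in every $L^p$. It also shows that the defocusing wave and scattering operators are bijections of $\dot H^1\cap L^p$ for all $1\le p\le\infty$.

The $\dot H^1$ norm in \eqref{eq:KE} cannot be replaced by a Sobolev norm of lower order, even when $K$ is small. We show this for \eqref{eq:comp} with $p=\infty$.

\begin{prop}\label{prop:sharp}
Let $0\le\sigma<1$ and $\delta>0$. There is a global solution of \eqref{eq:NLS} with Schwartz data such that
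$\norm{u}_{L^{10}_{t,x}}+\norm{u_0}_{L^1}+\norm{u_0}_{H^\sigma}\le\delta$, while
$\norm{u(t)}_{L^\infty}>\delta^{-1}\norm{e^{it\Delta}u_0}_{L^\infty}$ for all large $t$.
\end{prop}

For the energy-critical equation on $\R^4$, the decay estimates of \cite{Kow} for $\dot H^1$ data are restricted to $p<\infty$. The case $p=\infty$ is proved there for data in the smaller space $\dot B^1_{2,1}$. We remove this restriction.

\begin{thm}\label{Th2}
Let $u\in C(I;\dot H^1(\R^4))$ solve $i\partial_tu+\Delta u=\mu|u|^2u$, with $\norm{u}_{L^6_{t,x}(I\times\R^4)}\le K$ and $\norm{u(t_0)}_{\dot H^1}\le E$ for some $t_0\in I$. If its profile satisfies $f(a)\in L^1$ for some $a\in\bar I$, then
\[
\norm{u(t)}_{L^\infty}\le C(K,E)\,|t|^{-2}\norm{f(a)}_{L^1},\qquad t\in I\setminus\{0\}.
\]
\end{thm}

We do not know whether \eqref{eq:comp}, or scattering in $L^1$ for $\dot H^1$ data, holds on $\R^4$.

The proofs start from the observation of Journ\'e, Soffer and Sogge \cite{JSS} that $e^{-is\Delta}Ve^{is\Delta}$ is bounded on every $L^p$ when $\hat V\in L^1$. Soffer and Wu \cite{SW} developed time-integrated versions of this fact for time-dependent potentials, and obtained $L^p$ bounds, $p\ge2$, for the profiles of some energy-subcritical equations. For $V=|u|^4$ and $\dot H^1$ data, Bourgain's bilinear estimate \cite{Bou} misses the bound $\hat V\in L^1_tL^1_\xi$ by a logarithm. We recover a power of the frequency ratio by integrating in time before taking the operator norm. The profile then solves a linear equation driven by an operator-valued path of finite $3/2$-variation, to which Young's theory \cite{You} applies. Young integrals were used earlier for the profile equation by Chouk and Gubinelli \cite{CG}, in the study of modulated dispersion.

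Once the profile is known to be in $L^1$, the rates follow from the usual factorization of $e^{it\Delta}$ (see \cite{HN}). Multilinear $L^1$ bounds for the profile of the kind used in this step appear in Zhou \cite{Zho}. Second-order terms of the form \eqref{eq:exact} are known for data in weighted spaces; see for example \cite{KO}.

\section{Proofs of the main results}

We write $X\les Y$ for $X\le CY$, and $\jb{g,h}=\int g\bar h\,dx$, $D=-i\nabla$. Let $\eta\in C_0^\infty(\R^d)$ be real and radial, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. For $k\in\Z$ set
\[
P_{\le k}=\eta(2^{-k}D),\qquad P_k=P_{\le k}-P_{\le k-1},\qquad P_{>k}=\Id-P_{\le k}.
\]
The norm $\norm{V}_{\FL}=(2\pi)^{-d}\norm{\hat V}_{L^1}$ is submultiplicative, and $\norm{V}_\FL\les N^{d/2}\norm{V}_{L^2}$ if $\hat V$ is supported in $\{|\xi|\les N\}$. For $d\in\{3,4\}$ let $F(u)=|u|^{4/(d-2)}u$ and $S(I)=L^{2(d+2)/(d-2)}_{t,x}(I\times\R^d)$. A pair $(q,r)$ is admissible if $q\ge2$ and $2/q+d/r=d/2$. We use the Strichartz estimates for all admissible pairs \cite{KT}.

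The next lemma collects standard consequences of these estimates; see \cite[Section 3]{CKSTT}, \cite{RV,TV} and \cite[Section 3]{KV}.

\begin{lem}\label{lem:std}
Let $d\in\{3,4\}$ and consider the equation $i\partial_tu+\Delta u=\mu F(u)$.

(a) Let $u\in C(I;\dot H^1)$ be a solution with $\norm{u}_{S(I)}\le K$, and let $t_1\in I$. Then
$\norm{\nabla^ju}_{L^q_tL^r_x}\le C(K)\norm{\nabla^ju(t_1)}_{L^2}$ for $j=0,1$ and admissible $(q,r)$. If $u(t_1)\in H^3$, then $u\in C(I;H^3)$.

(b) Let $v_n\in C(I;\dot H^1)$ be bounded in $L^\infty_t\dot H^1\cap S(I)$, and suppose that $(i\partial_t+\Delta)v_n-\mu F(v_n)\to0$ in $L^1(I;\dot H^1)$. Let $t_n\in I$ and $\norm{\psi_n-v_n(t_n)}_{\dot H^1}\to0$. Then for large $n$ the solution $u^n$ with $u^n(t_n)=\psi_n$ exists on $I$, and $u^n-v_n\to0$ in $L^\infty_t\dot H^1\cap S(I)$.
\end{lem}

\begin{lem}[Cancellation, \cite{JSS}]\label{lem:JSS}
Let $V\in\FL$, $s\in\R$ and $h\in L^2+\dot H^1$. Then $\Gamma_s[V]h:=e^{-is\Delta}(Ve^{is\Delta}h)$ is given by
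\begin{equation}\label{eq:Gamma}
\Gamma_s[V]h(x)=(2\pi)^{-d}\int\hat V(\zeta)e^{ix\cdot\zeta+is|\zeta|^2}h(x+2s\zeta)\,d\zeta .
\end{equation}
Hence $\norm{\Gamma_s[V]h}_{L^p}\le\norm{V}_\FL\norm{h}_{L^p}$ for $1\le p\le\infty$.
\end{lem}
\begin{proof}
Write $V$ as a Fourier integral and use the Galilean identity
\begin{equation}\label{eq:Gal}
e^{-is\Delta}e^{ix\cdot\zeta}e^{is\Delta}=e^{ix\cdot\zeta}e^{is(|\zeta|^2+2\zeta\cdot D)}.
\end{equation}
The bound is Minkowski's inequality.
\end{proof}

Let $\cB$ be the Banach algebra of bounded operators $T$ on $L^2(\R^3)$ for which
\[
\norm{T}_\cB=\max\big(\norm{T}_{L^1\to L^1},\norm{T^*}_{L^1\to L^1}\big)<\infty,
\]
the norms being computed on $L^1\cap L^2$. By duality and interpolation, $T$ and $T^*$ have norm at most $\norm{T}_\cB$ in every $L^p$, on $L^2\cap L^p$. In particular $T$ extends by density to $L^6$. Testing $Th$ against functions in $L^1\cap L^\infty$ gives
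\begin{equation}\label{eq:B}
\norm{Th}_{L^p}\le\norm{T}_\cB\norm{h}_{L^p},\qquad h\in L^6\cap L^p,\quad 1\le p\le\infty.
\end{equation}
The projections $P_{\le k}$ and $P_{>k}$ are bounded in $\cB$ uniformly in $k$. Since $\Gamma_s[V]^*=\Gamma_s[\bar V]$, we also have $\norm{\Gamma_s[V]}_\cB\le\norm{V}_\FL$. Lebesgue integrals of operators are taken in the strong sense.

For a path $g$ in a Banach space, its $3/2$-variation on an interval $J$ is
\[
[g]_J=\sup\Big(\sum_i\norm{g(s_{i+1})-g(s_i)}^{3/2}\Big)^{2/3},
\]
where the supremum runs over finite increasing sequences in $J$.

\begin{lem}[Young integration]\label{lem:Young}
There is an absolute constant $C_0$ with the following property. Let $X$ be a Banach space, $J\subset[-\infty,\infty]$ a closed interval, $a\in J$, and $A:J\to\mathcal L(X)$ a continuous path with $[A]_J<\infty$.

(a) If $g:J\to X$ is continuous and $[g]_J<\infty$, then the Riemann--Stieltjes integral $G(t)=\int_a^tdA\,g$ exists, is continuous in $t$, and satisfies
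$[G]_J\le C_0[A]_J(\norm{g(a)}+[g]_J)$.

(b) If $C_0[A]_J\le1/2$ and $h\in X$, then $g(t)=h+\int_a^tdA\,g$ has exactly one continuous solution with $[g]_J<\infty$, and $[g]_J\le2C_0[A]_J\norm{h}$.
\end{lem}

Part (a) is Young's theorem \cite{You}; see \cite[Theorem 1.16]{LCL} for Banach spaces. It is invariant under reparametrization, so infinite endpoints are allowed. Part (b) follows from (a) by contraction in the metric $[g_1-g_2]_J$ on paths with $g(a)=h$.

From here to the end of Section \ref{sec:main}, $d=3$ and $u$ is as in Theorem \ref{Th1}. Implicit constants are absolute, and space-time norms are over $I\times\R^3$ unless indicated. By H\"older's inequality, the embedding $\dot W^{1,12/5}\subset L^{12}$ and Lemma \ref{lem:std},
\begin{equation}\label{eq:F}
\norm{\nabla F(u)}_{L^1_tL^2_x}\les\norm{u}_{L^8_tL^{12}_x}^4\norm{\nabla u}_{L^2_tL^6_x}\le C(K,E).
\end{equation}
Thus $f'=-i\mu e^{-it\Delta}F(u)$ belongs to $L^1(I;\dot H^1)$. Put $u_k=P_ku$, $f_k=P_kf$ and
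\[
c_k=2^k\big(\norm{f_k(t_0)}_{L^2}+\norm{f_k'}_{L^1_tL^2_x}\big).
\]
Minkowski's inequality gives $\sum_kc_k^2\le C(K,E)$. Since $c_{k_1}\cdots c_{k_n}\le\sum_ic_{k_i}^n$, it follows that
\begin{equation}\label{eq:sum}
\sum_{k_1,\dots,k_n}2^{-\gamma(\max k_i-\min k_i)}c_{k_1}\cdots c_{k_n}\le C(K,E,n,\gamma),\qquad n\ge2,\ \gamma>0.
\end{equation}

\begin{lem}[Dyadic estimates]\label{lem:dyadic}
For $j\ge k$ and $g\in L^2$,
\begin{gather}
\norm{u_k}_{L^\infty_{t,x}}\le\norm{u_k}_{L^\infty_t\FL}\les2^{k/2}c_k,\qquad \norm{u_k}_{L^2_tL^\infty_x}\les2^{-k/2}c_k,\label{eq:lin}\\
\norm{u_k\,e^{it\Delta}P_jg}_{L^2_{t,x}}\les2^{-j/2}c_k\norm{g}_{L^2},\qquad \norm{u_ku_j}_{L^2_{t,x}}\les2^{-3j/2}c_kc_j.\label{eq:bil}
\end{gather}
If $I_\nu\subset\R$ are non-overlapping bounded intervals of length at least $2^{-2k}$, then
\begin{equation}\label{eq:discrete}
\sum_\nu\norm{u_k}^2_{L^\infty((I_\nu\cap I)\times\R^3)}\les2^kc_k^2.
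\end{equation}
\end{lem}
\begin{proof}
The first bound follows from $\norm{u_k(t)}_{L^2}\le2^{-k}c_k$. For the others, note that
\[
|u_k(t)|\le|e^{it\Delta}f_k(t_0)|+\int_I|e^{it\Delta}f_k'(s)|\,ds .
\]
By Minkowski's inequality we may therefore replace $u_k$ by a free wave $v=e^{it\Delta}h$ with $\hat h$ supported in $\{2^{k-1}\le|\xi|\le2^{k+1}\}$, and $c_k$ by $2^k\norm{h}_{L^2}$. The same applies to $u_j$. The second bound in \eqref{eq:lin} is then Bernstein's inequality combined with the $L^2_tL^6_x$ Strichartz estimate. The bounds \eqref{eq:bil} reduce to the bilinear Strichartz estimate (\cite{Bou}; see \cite[Theorem 4.18]{KV})
\[
\norm{v\,e^{it\Delta}P_jg}_{L^2_{t,x}(\R\times\R^3)}\les2^{k-j/2}\norm{h}_{L^2}\norm{g}_{L^2},\qquad j\ge k.
\]
Finally $\norm{\partial_tv}_{L^\infty_x}\les2^{2k}\norm{v}_{L^\infty_x}$, so
\[
\sup_{I_\nu}\norm{v}_{L^\infty_x}^2\le\int_{I_\nu}\Big(|I_\nu|^{-1}\norm{v}_{L^\infty_x}^2+2\norm{v}_{L^\infty_x}\norm{\partial_tv}_{L^\infty_x}\Big)dt\les2^{2k}\int_{I_\nu}\norm{v}_{L^\infty_x}^2dt.
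\]
Summing over $\nu$ gives \eqref{eq:discrete}.
\end{proof}

We next write the nonlinearity as a sum of potentials acting on $u$. For $\bk=(k_1,k_2,k_3,k_4)\in\Z^4$ let
\[
V_\bk=u_{k_1}u_{k_2}\bar u_{k_3}\bar u_{k_4},\qquad c_\bk=c_{k_1}c_{k_2}c_{k_3}c_{k_4},\qquad k^*=\max_ik_i,\qquad\Lambda_\bk=2^{k^*-\min_ik_i}.
\]
Call an entry of a tuple of integers \emph{dominant} if it exceeds every other entry by at least $10$. Define $Q_\bk=Q_\bk^\hi+Q_\bk^\lo$, where $Q^\hi_\bk=3P_{>k^*+9}$ and
\[
Q^\lo_\bk=\begin{cases}
0&\text{if $k_1$ or $k_2$ is dominant in $\bk$},\\
P_{\le\min(k_1,k_2)}+P_{\le\min(k_1-1,k_2)}+P_{\le\min(k_1,k_2)-1}&\text{otherwise}.
\end{cases}
\]

\begin{lem}[Decomposition]\label{lem:decomp}
We have $F(u)=\sum_{\bk\in\Z^4}V_\bk\,Q_\bk u$, with absolute convergence in $L^\infty_tL^{6/5}_x$.
\end{lem}
\begin{proof}
Since $u(t)=\sum_ju_j(t)$ in $L^6$, we can expand $F(u)=\sum u_{j_1}u_{j_2}u_{j_3}\bar u_{j_4}\bar u_{j_5}$. Estimate the five factors, in order of decreasing frequency, in $L^2,L^6,L^6,L^\infty,L^\infty$. This bounds the $L^{6/5}$ norm of a term by $C2^{-(\max j_i-\min j_i)/2}\prod_ic_{j_i}$. By \eqref{eq:sum} the series converges absolutely, so we may regroup it.

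In each term we select one of $j_1,j_2,j_3$ and call it $j$. The other four indices, in their original order, form $\bk$. If one of $j_1,j_2,j_3$ is dominant in $(j_1,\dots,j_5)$, we select it. These terms add up to $\sum_\bk V_\bk Q_\bk^\hi u$.

Otherwise we select the first of $j_1,j_2,j_3$ at which their minimum is attained. According to its position, $j$ then ranges over $j\le\min(k_1,k_2)$, $j\le\min(k_1-1,k_2)$ or $j\le\min(k_1,k_2)-1$. For such $j$, one of $j_1,j_2,j_3$ is dominant in $(j_1,\dots,j_5)$ exactly when $k_1$ or $k_2$ is dominant in $\bk$. So the remaining terms add up to $\sum_\bk V_\bk Q_\bk^\lo u$.
\end{proof}

The following lemma is the main step. For an interval $J\subset I$ put $T_\bk(J)=\int_J\Gamma_s[V_\bk(s)]\,ds$.

\begin{lem}[Gain from time integration]\label{lem:key}
Uniformly in $\bk\in\Z^4$ and in intervals $J\subset I$,
\begin{equation}\label{eq:key}
\norm{V_\bk}_{L^1_t\FL}\les c_\bk,\qquad \norm{T_\bk(J)Q_\bk}_\cB\les\Lambda_\bk^{-1/4}c_\bk .
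\end{equation}
\end{lem}
\begin{proof}
We drop the subscript $\bk$ from $V,T,Q,\Lambda$. Let $N_1\ge N_2\ge N_3\ge N_4$ be the numbers $2^{k_i}$ in decreasing order, so that $\Lambda=N_1/N_4$. Let $v_1,\dots,v_4$ be the corresponding factors of $V$, and $c_{(1)},\dots,c_{(4)}$ the corresponding factors of $c_\bk$. The function $\hat V$ is supported in $\{|\zeta|\le8N_1\}$. By Lemma \ref{lem:dyadic},
\begin{equation}\label{eq:V1}
\norm{V}_{L^1_t\FL}\les N_1^{3/2}\norm{v_1v_3}_{L^2_{t,x}}\norm{v_2}_{L^2_tL^\infty_x}\norm{v_4}_{L^\infty_{t,x}}\les(N_4/N_2)^{1/2}c_\bk .
\end{equation}
This proves the first bound in \eqref{eq:key}. It also allows us to assume that $J$ is bounded in the proof of the second.

\smallskip
\emph{The term $Q^\hi$.} Let $R=P_{>k^*}$. The symbol of $Q^\hi$ vanishes for $|\xi|\le2^9N_1$, and that of $R$ equals $1$ for $|\xi|\ge2N_1$. Hence $T(J)Q^\hi=RT(J)Q^\hi$ and $(T(J)Q^\hi)^*=Q^\hi RT(J)^*$. It is therefore enough to prove
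\begin{equation}\label{eq:RT}
\norm{RT(J)}_{L^1\to L^1}+\norm{RT(J)^*}_{L^1\to L^1}\les\Lambda^{-1/4}c_\bk .
\end{equation}
Passing to $T(J)^*$ replaces $V$ by $\bar V$, which does not affect the argument below. So we treat $RT(J)$.

Let $\tau_0=\Lambda^{1/4}N_1^{-2}$. By \eqref{eq:lin},
\[
\norm{V(s)}_\FL\les(N_1N_2N_3N_4)^{1/2}c_\bk\le N_1^2\Lambda^{-1/2}c_\bk,
\]
so the times $|s|\le\tau_0$ contribute $O(\Lambda^{-1/4}c_\bk)$ to \eqref{eq:RT}. Let $I_\nu$ enumerate the intervals $\pm[\tau,2\tau]$ with $\tau=2^n\tau_0$, $n\ge0$, and put $J_\nu=I_\nu\cap J$.

Fix $\nu$ and set $\rho=\tau N_1$. Suppose first that $h\in L^1\cap L^2$ is supported in a ball $B(x_0,\rho)$. By \eqref{eq:Gamma}, $G=T(J_\nu)h$ is supported in $B(x_0,33\rho)$. Outside $B=B(x_0,34\rho)$ we have $RG=-P_{\le k^*}G$. The kernel of $P_{\le k^*}$ decays rapidly at scale $N_1^{-1}$, so
\begin{equation}\label{eq:out}
\norm{RG}_{L^1(\R^3\setminus B)}\les(\rho N_1)^{-1}\norm{G}_{L^1}\le\Lambda^{-1/4}\norm{V}_{L^1(J_\nu;\FL)}\norm{h}_{L^1}.
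\end{equation}
Inside $B$ we use duality in $L^2$. Let $\norm{g}_{L^2}=1$. Summing \eqref{eq:bil} over $j>k^*$ gives $\norm{v_2\,e^{is\Delta}Rg}_{L^2_{s,x}}\les N_1^{-1/2}c_{(2)}$. Together with \eqref{eq:disp}, this yields
\begin{align*}
|\jb{RG,g}|&=\Big|\int_{J_\nu}\jb{V(s)e^{is\Delta}h,e^{is\Delta}Rg}\,ds\Big|\\
&\les\tau^{-3/2}\norm{h}_{L^1}\,N_1^{-1/2}c_{(2)}\,\norm{v_1v_3}_{L^2(J_\nu\times\R^3)}\norm{v_4}_{L^\infty(J_\nu\times\R^3)}.
\end{align*}
Since $\norm{RG}_{L^1(B)}\les(\tau N_1)^{3/2}\norm{RG}_{L^2}$, we obtain
\begin{equation}\label{eq:in}
\norm{RG}_{L^1(B)}\les N_1c_{(2)}\norm{v_1v_3}_{L^2(J_\nu\times\R^3)}\norm{v_4}_{L^\infty(J_\nu\times\R^3)}\norm{h}_{L^1}.
\end{equation}
A general $h\in L^1\cap L^2$ is the sum of its restrictions to disjoint cubes of side $\rho$. Thus \eqref{eq:out} and \eqref{eq:in} give
\[
\norm{RT(J_\nu)}_{L^1\to L^1}\les\Lambda^{-1/4}\norm{V}_{L^1(J_\nu;\FL)}+N_1c_{(2)}\norm{v_1v_3}_{L^2(J_\nu\times\R^3)}\norm{v_4}_{L^\infty(J_\nu\times\R^3)}.
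\]
Only $O(1+\log\Lambda)$ of the intervals $I_\nu$ are shorter than $N_4^{-2}$. Using \eqref{eq:lin} for these and \eqref{eq:discrete} for the others, we get
\[
\sum_\nu\norm{v_4}^2_{L^\infty(J_\nu\times\R^3)}\les(1+\log\Lambda)N_4c_{(4)}^2 .
\]
By the Cauchy--Schwarz inequality, \eqref{eq:bil} and \eqref{eq:V1},
\[
\sum_\nu\norm{RT(J_\nu)}_{L^1\to L^1}\les\Lambda^{-1/4}c_\bk+\Lambda^{-1/2}(1+\log\Lambda)^{1/2}c_\bk\les\Lambda^{-1/4}c_\bk .
\]
This proves \eqref{eq:RT}.

\smallskip
\emph{The term $Q^\lo$.} If $\bk$ has no dominant entry, then $N_2\ge2^{-9}N_1$ and \eqref{eq:V1} already gives $\norm{T(J)Q^\lo}_\cB\les\Lambda^{-1/2}c_\bk$. If $k_1$ or $k_2$ is dominant, then $Q^\lo=0$. So suppose that $k_3$ or $k_4$ is dominant. This interaction is non-resonant, and we integrate by parts in time, as in the normal form method \cite{Sha}. For $\xi_1,\dots,\xi_4\in\R^3$ put $\zeta=\xi_1+\xi_2-\xi_3-\xi_4$ and
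\begin{align*}
\beta(s)&=\hat f_{k_1}(s,\xi_1)\hat f_{k_2}(s,\xi_2)\overline{\hat f_{k_3}(s,\xi_3)}\,\overline{\hat f_{k_4}(s,\xi_4)},\\
\Phi(\xi)&=|\zeta|^2+2\zeta\cdot\xi-|\xi_1|^2-|\xi_2|^2+|\xi_3|^2+|\xi_4|^2 .
\end{align*}
By \eqref{eq:Gal},
\begin{equation}\label{eq:NF}
T(J)Q^\lo=(2\pi)^{-12}\int_{\R^{12}}e^{ix\cdot\zeta}\Big(\int_J\beta(s)e^{is\Phi(D)}Q^\lo\,ds\Big)d\xi_1\cdots d\xi_4 .
\end{equation}
Since $\Phi$ is affine, $e^{is\Phi(D)}$ is a translation times a constant of modulus one. It therefore has norm one in $\cB$.

Where $\beta\neq0$, one of $|\xi_3|,|\xi_4|$ lies in $[N_1/2,2N_1]$ and the other three $|\xi_i|$ are at most $2^{-9}N_1$. Hence $|\nabla\Phi|=2|\zeta|\le6N_1$, and $\Phi(\xi)\ge N_1^2/5$ for $|\xi|\le2^{-8}N_1$. It follows that $\theta(\xi)=\eta(2^9\xi/N_1)/\Phi(\xi)$ satisfies $|\partial^\alpha\theta|\le C_\alpha N_1^{-2-|\alpha|}$, and so $\norm{\theta(D)}_\cB\les N_1^{-2}$. The symbol of $Q^\lo$ is supported in $\{|\xi|\le2^{-9}N_1\}$, and therefore
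\[
e^{is\Phi(D)}Q^\lo=-i\partial_s\big(e^{is\Phi(D)}\theta(D)Q^\lo\big).
\]
For almost every $(\xi_1,\dots,\xi_4)$ the function $\beta$ is absolutely continuous. Integration by parts bounds the $\cB$ norm of the inner integral in \eqref{eq:NF} by a constant times
\[
N_1^{-2}\Big(\sup_I|\beta|+\int_I|\beta'|\Big)\les N_1^{-2}\prod_{i=1}^4b_{k_i}(\xi_i),\qquad b_k(\xi)=|\hat f_k(t_0,\xi)|+\int_I|\partial_s\hat f_k(s,\xi)|\,ds .
\]
By Cauchy--Schwarz, $\norm{b_k}_{L^1}\les2^{k/2}c_k$. We conclude that
\[
\norm{T(J)Q^\lo}_\cB\les N_1^{-2}(N_1N_2N_3N_4)^{1/2}c_\bk\le\Lambda^{-1/2}c_\bk .\qedhere
\]
\end{proof}

\begin{remark}
The bound \eqref{eq:V1} has no decay in $N_1/N_2$. It can be summed over $\bk$ when $(c_k)\in\ell^1$, which corresponds to data in $\dot B^1_{2,1}$. The second bound in \eqref{eq:key} is what allows data in $\dot H^1$.
\end{remark}

\subsection{Proof of Theorem \ref{Th1}}\label{sec:main}

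(1) For $t\in\bar I$ let
\[
A_\bk(t)=-i\mu\int_{t_0}^t\Gamma_s[V_\bk(s)]Q_\bk\,ds .
\]
This is a continuous path in $\cB$. For any partition of an interval $J$, the norms of its increments have sum $O(\norm{V_\bk}_{L^1(J;\FL)})$, and by Lemma \ref{lem:key} each of them is $O(\Lambda_\bk^{-1/4}c_\bk)$. Hence
\[
[A_\bk]_J\les\Lambda_\bk^{-1/12}c_\bk^{1/3}\norm{V_\bk}_{L^1(J;\FL)}^{2/3}.
\]
Define $w_0(s)=\sum_\bk\Lambda_\bk^{-1/12}\norm{V_\bk(s)}_\FL$. By Lemma \ref{lem:key} and \eqref{eq:sum}, $\int_Iw_0\le C(K,E)$. By H\"older's inequality and \eqref{eq:sum}, the series $A=\sum_\bk A_\bk$ converges uniformly and in $3/2$-variation on $\bar I$, and
\begin{equation}\label{eq:Avar}
[A]_J\le\sum_\bk[A_\bk]_J\le C(K,E)\Big(\int_Jw_0\Big)^{2/3}.
\end{equation}

The path $f:\bar I\to L^6$ is continuous and of bounded variation, by \eqref{eq:F}. For $a,b\in I$ and each $\bk$,
\[
\int_a^bdA_\bk\,f=-i\mu\int_a^b\Gamma_s[V_\bk(s)]Q_\bk f(s)\,ds=-i\mu\int_a^be^{-is\Delta}(V_\bk Q_\bk u)(s)\,ds .
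\]
Sum over $\bk$. The left side converges in $L^6$ to $\int_a^bdA\,f$, by Lemma \ref{lem:Young}(a). The right side converges in $\dot H^{-1}$ to $f(b)-f(a)$, by Lemma \ref{lem:decomp}, the embedding $L^{6/5}\subset\dot H^{-1}$ and the Duhamel formula. Thus
\begin{equation}\label{eq:YDE}
f(b)=f(a)+\int_a^bdA\,f ,
\end{equation}
and by continuity this holds for all $a,b\in\bar I$.

Let $J\subset\bar I$ be a closed interval with $C_0[A]_J\le1/2$, and let $a\in J$. Apply Lemma \ref{lem:Young}(b) with $X=\cB$, on which $A$ acts by left multiplication. We obtain a path $U:J\to\cB$ with
\[
U(b)=\Id+\int_a^bdA\,U,\qquad\norm{U(b)-\Id}_\cB\le2C_0[A]_J\le1 .
\]
The path $b\mapsto U(b)f(a)$ solves \eqref{eq:YDE} in $L^6$. By uniqueness in $X=L^6$, we have $f(b)=U(b)f(a)$ for $b\in J$.

Now take any $a,b\in\bar I$. By \eqref{eq:Avar}, the interval between them can be cut into at most $n=n(K,E)$ intervals $J$ of the above kind. Composing the corresponding operators gives $f(b)=Uf(a)$ with
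\[
\norm{U-\Id}_\cB\le2^{n+1}C_0\,C(K,E)\Big|\int_a^bw_0\Big|^{2/3}.
\]
In view of \eqref{eq:B}, this is \eqref{eq:main} for $t=0$, with $w=C'(K,E)w_0$.

For general $t$, apply this to the solution $u(\cdot+t)$ on $I-t$. It satisfies \eqref{eq:KE} with the same $K$ and $E$, its profile is $e^{it\Delta}f(\cdot+t)$, and its weight is $w(\cdot+t)$. This proves \eqref{eq:main}. Since $e^{it\Delta}f(t)=u(t)$, we get \eqref{eq:comp} by taking one of $a,b$ equal to $t$ and the other equal to $0$ or $\pm\infty$.

\smallskip
(2) By \eqref{eq:main} with $t=0$ and $p=1$, we have $f\in C(\bar I;L^1)$ and $\sup_{\bar I}\norm{f}_{L^1}\le Cm$. Together with \eqref{eq:disp} this gives \eqref{eq:L1}. Continuity in $H^1$ follows from $L^1\cap\dot H^1\subset L^2$.

Let $M_s$ be multiplication by $e^{i|x|^2/4s}$. For $h\in L^1$ and $s>0$,
\begin{equation}\label{eq:MDFM}
e^{is\Delta}h(x)=(4\pi is)^{-3/2}e^{i|x|^2/4s}\,\widehat{M_sh}(x/2s).
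\end{equation}
Applying this first to $h=f(s)$ and then to $h=M_s^{-1}\cN(M_sf(s))$, we find
\[
e^{-is\Delta}F(u(s))=(4\pi s)^{-6}M_s^{-1}\cN(M_sf(s)).
\]
Consequently, for $t\in I$ with $t>0$,
\[
f(t)-\phi_+=i\mu\int_t^\infty(4\pi s)^{-6}M_s^{-1}\cN(M_sf(s))\,ds .
\]
Since $\norm{\cN(g)}_{L^1}\le\norm{g}_{L^1}^5$, the first bound in \eqref{eq:rate} follows. The second then follows from \eqref{eq:disp}.

As $s\to\infty$, the isometries $M_s^{\pm1}$ of $L^1$ converge strongly to the identity, and $f(s)\to\phi_+$ in $L^1$. So $M_s^{-1}\cN(M_sf(s))\to\cN(\phi_+)$ in $L^1$, which gives the first limit in \eqref{eq:exact}. By \eqref{eq:MDFM},
\begin{equation}\label{eq:lim}
h_t\to h\text{ in }L^1\quad\Longrightarrow\quad(4\pi t)^{3/2}\norm{e^{it\Delta}h_t}_{L^\infty}\to\norm{\hat h}_{L^\infty}\qquad(t\to\infty).
\end{equation}
Taking $h_t=t^5(f(t)-\phi_+)$ gives the second limit. Finally, \eqref{eq:main} with $a=+\infty$ shows that $\phi_+=0$ only if $u\equiv0$. \qed

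\subsection{Proof of Proposition \ref{prop:sharp}}

We superpose many small, widely separated solutions. Their amplitudes are chosen so that the linear parts cancel on the Fourier side while the quintic corrections add up.

Fix a Schwartz function $\varphi\neq0$; constants may depend on it. For small real $b$, let $v^b$ be the global solution with data $b\varphi$, and let $\phi^b$ be its scattering state at $+\infty$. The Strichartz estimates and the H\"older inequality used in \eqref{eq:F} give $\norm{v^b}_{L^{10}_{t,x}}\les|b|$ and
\[
\phi^b=b\varphi-i\mu b^5\int_0^\infty e^{-is\Delta}F(e^{is\Delta}\varphi)\,ds+O_{\dot H^1}(|b|^9).
\]
Therefore
\begin{equation}\label{eq:Born}
\operatorname{Im}\jb{\phi^b,\varphi}=-\mu\kappa b^5+O(|b|^9),\qquad\kappa=\int_0^\infty\norm{e^{is\Delta}\varphi}_{L^6}^6\,ds>0 .
\end{equation}

For every large $n$ there are $a_1,\dots,a_n\in\{2,-1\}$ with
\begin{equation}\label{eq:signs}
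\sup_{y\in\R}\Big|\sum_{j=1}^na_je^{ijy}\Big|\les(n\log n)^{1/2},\qquad\sum_{j=1}^na_j^5\ge n .
\end{equation}
Indeed, choose the $a_j$ independently, equal to $2$ with probability $1/3$. Then $a_j$ has mean $0$ and $a_j^5$ has mean $10$. With probability tending to one, the first bound holds at $10n$ equally spaced points of $[0,2\pi)$ by Hoeffding's inequality, and hence everywhere by Bernstein's inequality for trigonometric polynomials. The second bound holds with probability tending to one by the law of large numbers.

Let $\varepsilon=n^{-1/9}$, and for $\ell\ge1$ put
\[
v_\ell(t,x)=\sum_{j=1}^nv^{\varepsilon a_j}(t,x-j\ell e_1),\qquad\Psi_\ell(x)=\sum_{j=1}^n\varphi(x-j\ell e_1).
\]
Keep $n$ fixed and let $\ell\to\infty$. The error $(i\partial_t+\Delta)v_\ell-\mu F(v_\ell)$ is a finite sum of quintic products, each involving at least two different translations. Estimate these as in \eqref{eq:F}, approximating $v^b$ in $L^8_tL^{12}_x$ and $\nabla v^b$ in $L^2_tL^6_x$ by compactly supported functions. This shows that the error tends to $0$ in $L^1_t\dot H^1$. In the same way,
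\[
\norm{v_\ell}_{L^{10}_{t,x}}^{10}\to\sum_j\norm{v^{\varepsilon a_j}}_{L^{10}_{t,x}}^{10}\les n\varepsilon^{10}=\varepsilon .
\]
Let $u$ be the solution with data $u_0=v_\ell(0)$. By Lemma \ref{lem:std}(b), for large $\ell$ it is global and $\norm{u}_{L^{10}_{t,x}}^{10}\les\varepsilon$. Moreover its scattering state satisfies $\phi_+-\sum_j\phi^{\varepsilon a_j}(\cdot-j\ell e_1)\to0$ in $\dot H^1$. It follows that $\jb{\phi_+,\Psi_\ell}\to\sum_j\jb{\phi^{\varepsilon a_j},\varphi}$. By \eqref{eq:Born} and \eqref{eq:signs}, if $n$ is large we can thus fix $\ell$ so large that $|\jb{\phi_+,\Psi_\ell}|\ges n\varepsilon^5$.

The $L^1$ bound for the Dirichlet kernel gives $\norm{\hat\Psi_\ell}_{L^1}\les\log n$, uniformly in $\ell\ge1$. Also $\phi_+\in L^1$, by Theorem \ref{Th1}. Hence $\norm{\hat\phi_+}_{L^\infty}\ges n\varepsilon^5/\log n$, whereas $\norm{\hat u_0}_{L^\infty}\les\varepsilon(n\log n)^{1/2}$ by \eqref{eq:signs}. Since $f(t)\to\phi_+$ in $L^1$, \eqref{eq:lim} yields
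\[
\lim_{t\to\infty}\frac{\norm{u(t)}_{L^\infty}}{\norm{e^{it\Delta}u_0}_{L^\infty}}=\frac{\norm{\hat\phi_+}_{L^\infty}}{\norm{\hat u_0}_{L^\infty}}\ges\frac{n^{1/18}}{(\log n)^{3/2}} .
\]
For large $n$ this limit exceeds $\delta^{-1}$, and $\norm{u}_{L^{10}_{t,x}}\le\delta/2$. Finally replace $u$ by $\lambda^{1/2}u(\lambda^2t,\lambda x)$. This changes neither the limit nor the $L^{10}_{t,x}$ norm, and $\norm{u_0}_{L^1}+\norm{u_0}_{H^\sigma}\to0$ as $\lambda\to\infty$. \qed

\subsection{Proof of Theorem \ref{Th2}}

Now $d=4$, and implicit constants may depend on $K$ and $E$. Lemma \ref{lem:std} gives $\norm{\nabla u}_{L^\infty_tL^2_x}+\norm{\nabla u}_{L^3_{t,x}}\les1$. The idea is to control all the free evolutions $e^{it\Delta}f(s)$ at once, and not only $u(t)$. This makes Lemma \ref{lem:JSS} available with $p=\infty$.

\begin{lem}\label{lem:4D}
There is $\delta=\delta(K,E)>0$ with the following property. Let $t\in\R$, $m>0$, and let $J\subset I$ be a bounded interval with $\norm{u}_{S(J)}\le\delta$. If
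\[
\norm{e^{i\sigma(t-s)\Delta}u(s)}_{L^\infty}\le m\quad\text{for all }s\in J\text{ and }\sigma\in\{-1,0,1\},
\]
then $\cD=\int_Je^{i(t-s)\Delta}F(u(s))\,ds$ satisfies $\norm{\cD}_{L^\infty}\le m/8$.
\end{lem}
\begin{proof}
By time translation and the scaling $u\mapsto\lambda u(\lambda^2t,\lambda x)$, we may assume that $t=0$ and $m=1$. The Bernstein and Strichartz inequalities give
\begin{equation}\label{eq:4low}
\norm{P_{\le k}\cD}_{L^\infty}\les2^k\norm{\nabla F(u)}_{L^{3/2}(J\times\R^4)}\les2^k\delta^2 .
\end{equation}
We claim that
\begin{equation}\label{eq:4high}
\norm{P_k\cD}_{L^\infty}\les N^{-1/6},\qquad N=2^k\ge1 .
\end{equation}
Together these give $\norm{\cD}_{L^\infty}\les2^k\delta^2+2^{-k/6}$ for all $k\ge0$. The lemma follows on choosing $k$ large and then $\delta$ small.

By \eqref{eq:disp} and Bernstein's inequality, for any $G$,
\begin{equation}\label{eq:4ker}
\norm{e^{-is\Delta}P_kG}_{L^\infty}\les\min\big(N^{-1}s^{-2}\norm{\nabla G}_{L^1},\,N\norm{\nabla G}_{L^2}\big).
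\end{equation}
We have $\norm{\nabla F(u)}_{L^1_x}\les\norm{u}_{L^4_x}^2\norm{\nabla u}_{L^2_x}\les1$. So the times $|s|\ge N^{-5/6}$ contribute $O(N^{-1/6})$ to \eqref{eq:4high}.

For $|s|<N^{-5/6}$, put $v=\eta(N^{-1/3}D)u$ and $z=u-v$, and write
\[
F(u)=|v|^2(v+2z)+v^2\bar z+G,\qquad G=2v|z|^2+\bar vz^2+|z|^2z .
\]
By hypothesis, the functions $e^{-is\Delta}(v+2z)$ and $e^{-is\Delta}\bar z=\overline{e^{is\Delta}z}$ are $O(1)$ in $L^\infty$. Also $\norm{v}_\FL\les N^{1/3}\norm{\nabla u}_{L^2}$ by Cauchy--Schwarz. Lemma \ref{lem:JSS} therefore gives
\[
\norm{e^{-is\Delta}(F(u)-G)}_{L^\infty}\les N^{2/3},
\]
which contributes $O(N^{2/3-5/6})=O(N^{-1/6})$.

Finally $|v|+|z|\les1$, so $|\nabla G|\les|z|(|\nabla v|+|\nabla z|)$. Hence $\norm{\nabla G}_{L^2}\les1$ and $\norm{\nabla G}_{L^1}\les\norm{z}_{L^2}\les N^{-1/3}$. By \eqref{eq:4ker}, the contribution of $G$ is at most a constant times
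\[
\int_\R\min(N^{-4/3}s^{-2},N)\,ds=4N^{-1/6}.
\]
This proves \eqref{eq:4high}.
\end{proof}

Put $m_0=\norm{f(a)}_{L^1}$. Assume first that $a\in I$ and $0\neq f(a)\in H^3$, so that $u\in C(I;H^3)$. By Lemma \ref{lem:std}(a) and Nash's inequality,
\begin{equation}\label{eq:4L1}
\norm{F(u)}_{L^1(I\times\R^4)}=\norm{u}_{L^3_{t,x}}^3\les\norm{f(a)}_{L^2}^3\les\norm{f(a)}_{L^1}\norm{\nabla f(a)}_{L^2}^2\les m_0 .
\end{equation}
For a compact interval $J\subset I$ let
\[
Y(J)=\sup_{s\in J}\ \sup_{t\ne0}\ t^2\norm{e^{it\Delta}f(s)}_{L^\infty}.
\]
We estimate it with the Duhamel formula
\begin{equation}\label{eq:4Duh}
e^{it\Delta}f(s)=e^{it\Delta}f(b)-i\mu\int_b^se^{i(t-r)\Delta}F(u(r))\,dr .
\end{equation}
By \eqref{eq:disp} and \eqref{eq:4L1}, the times $r$ with $|r-t|>|t|/4$ contribute $O(m_0t^{-2})$ in $L^\infty$. Taking $b=a$, we see that $t^2\norm{e^{it\Delta}f(s)}_{L^\infty}$ is bounded for $s\in J$ and large $|t|$. For the other $t$ it is bounded because $H^3\subset L^\infty$. Thus $Y(J)<\infty$.

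Suppose that $\norm{u}_{S(J)}\le\delta$ and $b,s\in J$. If $r\in J$, $|r-t|\le|t|/4$ and $\sigma\in\{-1,0,1\}$, then
\[
e^{i\sigma(t-r)\Delta}u(r)=e^{it'\Delta}f(r),\qquad t'=r+\sigma(t-r),\qquad|t'|\ge|t|/2 .
\]
So Lemma \ref{lem:4D} applies to the remaining part of the integral in \eqref{eq:4Duh}, with $m=4t^{-2}Y(J)$. We obtain
\[
Y(J)\le Y(\{b\})+Cm_0+\tfrac12Y(J),\quad\text{that is,}\quad Y(J)\le2Y(\{b\})+2Cm_0 .
\]
Any compact subinterval of $I$ containing $a$ is a union of at most $1+(K/\delta)^6$ adjacent intervals $J$ with $\norm{u}_{S(J)}\le\delta$. Iterating from $Y(\{a\})\le m_0$, and then taking $s=t$, gives $t^2\norm{u(t)}_{L^\infty}\les m_0$ on $I\setminus\{0\}$.

In the general case choose $a_n\in I$ with $a_n\to a$, and let $u^n$ be the solution with $u^n(a_n)=e^{ia_n\Delta}P_{\le n}f(a)$. Then $\norm{u^n(a_n)-u(a_n)}_{\dot H^1}\to0$. By Lemma \ref{lem:std}(b), $u^n$ exists on $I$ for large $n$, and $u^n\to u$ in $L^\infty_t\dot H^1\cap S(I)$. Since $P_{\le n}f(a)\in H^3$ and $\norm{P_{\le n}f(a)}_{L^1}\les m_0$, the case already treated gives $t^2\norm{u^n(t)}_{L^\infty}\les m_0$ uniformly in large $n$. As $u^n(t)\to u(t)$ in $L^4$, the same bound holds for $u$. \qed

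\end{document}
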